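\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=450pt, totalheight=650pt]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Uniqueness for Differential Equations\\ with a Difference Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
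\maketitle

\begin{abstract}
We give a short proof, in full generality, of Street's uniqueness theorem for ill-posed systems modeled on
\[
\frac{\partial}{\partial t} f(t,x)=\frac{P(f(t,x))-P(f(t,0))}{x},\quad x>0.
\]
We let $x$ be complex and differentiate in $t$ the $L^2$ norm of the difference of two solutions over a small circle through the origin. No partial differential equation has to be solved. We also recover the companion results on existence, stability, and Laplace representation, and remove a smallness restriction from the last two.
\end{abstract}

\section{Introduction}
This paper gives a short proof of Street's uniqueness theorem \cite[Theorem 2.5]{Street} for differential equations with a difference quotient. The theorem concerns systems with variable coefficients, but the mechanism of our proof can be seen in two scalar examples.

\begin{example}[The linear equation]
Consider
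\[
\frac{\partial}{\partial t} f(t,x)=\frac{f(t,x)-f(t,0)}{x},\qquad 0\le t\le \epsilon_1,
\]
and suppose that $f$ happens to be holomorphic in $x$ on a fixed neighborhood of $0$. The equation $\re(1/x)=\sigma$ describes a circle of diameter $1/\sigma$ through the origin. For large $\sigma$, let $E(t)$ be the average of $|f(t,\cdot)|^2$ over this circle. The mean value property gives (see Lemma \ref{LemCircle}(a))
\begin{equation}\label{EqIntro}
\dot E(t)=2\sigma E(t)-2\sigma|f(t,0)|^2 .
\end{equation}
Hence $2\sigma\int_0^{\epsilon_1}e^{-2\sigma t}|f(t,0)|^2\,dt\le E(0)$, so the initial data control $f(t,0)$.
\end{example}

\begin{example}[A nonlinear equation]
Let $P$ be a polynomial, and let $f_1,f_2$ be holomorphic solutions of the equation in the abstract, with $P'(f_1(t,0))>0$. Their difference $h$ satisfies
\[
\frac{\partial}{\partial t} h(t,x)=P'(f_1(t,0))\,\frac{h(t,x)-h(t,0)}{x}+O\big(|h(t,x)|+|h(t,0)|\big).
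\]
The error adds $O(E+|h(t,0)|^2)$ to the analog of \eqref{EqIntro}. For large $\sigma$ the negative term absorbs $O(|h(t,0)|^2)$, so the initial data again control $h(t,0)$.
\end{example}

The solutions in Street's theorem are merely continuous, and are defined only for real $x$. We reach them in three steps.
\begin{itemize}
\item Once $a(t)=f(t,0)$ is given, the equation is an ODE with a parameter $x$. We solve this ODE backward in time for complex $x$ in a disc $\re(1/x)>\sigma_0$. This gives a holomorphic solution $F=a+O(|x|)$, and $F(0,x)-f(0,x)$ is exponentially small as $x\downarrow0$.
\item If $f_1(0,\cdot)=f_2(0,\cdot)$, then $F_1(0,\cdot)-F_2(0,\cdot)$ is exponentially small on the real axis. By the Phragm\'en--Lindel\"of principle, it is exponentially small on the circles too.
\item We apply the estimate from the examples to $F_1-F_2$ and let $\sigma\to\infty$.
\end{itemize}

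\subsection{Motivation and relation to the original proof}
The proof in \cite{Street} writes a solution, up to a small error, as the Laplace transform of a function $A(t,w)$ which solves a nonlinear, nonlocal transport system. It develops a calculus of derivatives of iterated convolutions and a class of smoothing operations (Section 4 there). It then constructs $A$ by an induction on regularity and a contraction argument (Section 6), and proves uniqueness for $A$ along characteristics (Section 7).

Our proof of uniqueness uses none of this. Its tools are Plancherel's theorem, the Phragm\'en--Lindel\"of principle, and basic ODE theory. The whole argument consists of Sections \ref{SecCircle} and \ref{SecODE}, Proposition \ref{PropHol}, and Section \ref{SecUnique}. Since the representation by $A$ has its own interest, we prove it in Appendix \ref{AppLaplace}; nothing else depends on that appendix.

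\subsection{Selected Notation}
\begin{itemize}
\item From now on a dot denotes $\partial/\partial t$ and a prime denotes $\partial/\partial w$. Also, $a\wedge b=\min\{a,b\}$.
\item Constants in $O(\cdot)$ and $\lesssim$ never depend on $t$, $x$, or $\sigma$. They are uniform on compact sets of the variables $y,z$ introduced below.
\item $g\approx h$ means that $g-h=O(e^{-\gamma/x})$ as $x\downarrow0$ for every $\gamma<\epsilon_2$, where $\epsilon_2$ is fixed in Section \ref{SecResults}. This relation survives division by $x$.
\item For bounded measurable $g$ on $[0,\infty)$ and $\re(1/x)>0$, put
\[
\sT g(x)=\int_0^\infty e^{-w/x}g(w)\,dw,\qquad \sL g(x)=\frac1x\,\sT g(x).
\]
A function given on a bounded interval is extended by zero. For $g\in C^1([0,\epsilon_2])$, integration by parts gives
\begin{equation}\label{EqParts}
\sL g=g(0)+\sT g'-e^{-\epsilon_2/x}g(\epsilon_2).
\end{equation}
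\end{itemize}

\section{Statement of Results}\label{SecResults}
Let $m,D\in\N$ and $\epsilon_0,\epsilon_1,\epsilon_2>0$, and let $U\subseteq V\subseteq\R^m$ be open. For each multi-index $\alpha\in\N^m$ with $|\alpha|\le D$, we are given a function $b_\alpha(t,w,z)$ from $[0,\epsilon_1]\times[0,\epsilon_2]\times U$ to $\R^m$. We assume that $b_\alpha,b_\alpha',b_\alpha'',b_\alpha'''$ are continuous, and that $b_\alpha(t,0,z)$ and $b_\alpha'(t,0,z)$ are $C^1$ in $(t,z)$. Put
\[
P(t,x,y,z)=\sum_{|\alpha|\le D}c_\alpha(t,x,z)\,y^\alpha,\qquad c_\alpha(t,x,z)=\frac1x\int_0^{\epsilon_2}e^{-w/x}b_\alpha(t,w,z)\,dw .
\]
By \eqref{EqParts}, $c_\alpha$ extends continuously to $x=0$, with $c_\alpha(t,0,z)=b_\alpha(t,0,z)$. Let $G:[0,\epsilon_1]\times[0,\epsilon_0]\times V\times U\to\R^m$ be continuous and, on compact sets, uniformly Lipschitz in its third variable. Assume $G\approx0$. The equation is
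\begin{equation}\label{EqMain}
\dot f(t,x)=\frac{P(t,x,f(t,x),f(t,0))-P(t,0,f(t,0),f(t,0))}{x}+G(t,x,f(t,x),f(t,0)),\quad x>0 .
\end{equation}

We call $a(t)=f(t,0)$ the \emph{trace} of $f$. A \emph{solution} is a continuous $V$-valued function, with $U$-valued trace, that satisfies \eqref{EqMain}. An \emph{approximate solution} is a continuous function $f:[0,\epsilon_1]\times[0,x_0]\to\R^m$, for some $x_0>0$, with $U$-valued trace $a$, such that
\[
\dot f\approx\frac{P(t,x,f,a)-P(t,0,a,a)}{x}.
\]
Every solution is an approximate solution.

\begin{defn}
A continuous real $m\times m$ matrix function $\sM(t)$ is \emph{positively diagonalizable} if, for some $R\in C^1([0,\epsilon_1];\mathrm{GL}_m(\R))$, the matrix $R\sM R^{-1}$ is diagonal with positive entries $\lambda_1(t),\dots,\lambda_m(t)$. We write $\lmin(t)$ and $\lmax(t)$ for the least and greatest of these entries.

For $a:[0,\epsilon_1]\to U$, let $\sM_a(t)=d_yP(t,0,a(t),a(t))$. We call $a$ \emph{admissible} if $a\in C^2$ and $\sM_a$ is positively diagonalizable. In that case we use the eigenvalues of $\sM_a$ to define
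\[
\omega_a(t)=\epsilon_2\wedge\int_t^{\epsilon_1}\lmin .
\]
\end{defn}

\subsection{Existence without Uniqueness}
\begin{thm}[{\cite[Theorem 2.2]{Street}}]\label{ThmExist}
Let $f_0\in C([0,\epsilon_0];V)$ and $a\in C^1([0,\epsilon_1];U)$ satisfy $f_0(0)=a(0)$, and let $-\sM_a$ be positively diagonalizable. For some $\delta_0>0$, there is exactly one solution on $[0,\epsilon_1]\times[0,\delta_0]$ with trace $a$ and $f(0,x)=f_0(x)$.
\end{thm}

\subsection{Uniqueness without Existence}
The main theorem has one more hypothesis: for $z_1,z_2$ in any given compact subset of $U$,
\begin{equation}\label{EqLip}
\sup_{t,w}|b_\alpha'(t,w,z_1)-b_\alpha'(t,w,z_2)|\lesssim|z_1-z_2| .
\end{equation}

\begin{thm}[Main theorem; {\cite[Theorem 2.5]{Street}}]\label{ThmUnique}
Assume \eqref{EqLip}. Let $f_1,f_2$ be solutions of \eqref{EqMain} on $[0,\epsilon_1]\times[0,\epsilon_0]$ with admissible traces. If $f_1(0,\cdot)=f_2(0,\cdot)$, then $f_1=f_2$.
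\end{thm}

All of these hypotheses are assumed in \cite{Street}. We have left out the global bounds on $b_\alpha$ and the Lipschitz condition on $b_\alpha$ itself, which we do not use.

\subsubsection{Stability and Characterization}
\begin{thm}[Stability]\label{ThmStable}
Assume \eqref{EqLip}, and let $f_1,f_2$ be approximate solutions with admissible traces $a_1,a_2$. Let $r>0$, and suppose $f_1(0,x)-f_2(0,x)=O(e^{-s/x})$ for every $s<r$. Then $a_1(t)=a_2(t)$ whenever
\[
\int_0^t\lmax\le r\wedge\omega_{a_1}(0)\wedge\omega_{a_2}(0),
\]
where $\lmax$ is the greatest eigenvalue of $\sM_{a_1}$.
\end{thm}

For functions on $[0,\epsilon_2]$, let $(g_1*g_2)(w)=\int_0^wg_1(w-s)g_2(s)\,ds$, again regarded as a function on $[0,\epsilon_2]$. For $A\in C^1([0,\epsilon_2];\R^m)$, set
\[
\widehat P(t,A,z)=\sum_{|\alpha|\le D}\partial_w^{|\alpha|+1}\big(b_\alpha(t,\cdot,z)*A_1^{*\alpha_1}*\dots*A_m^{*\alpha_m}\big),
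\]
where factors with $\alpha_j=0$ are omitted.

\begin{thm}[Characterization]\label{ThmChar}
Let $f$ be an approximate solution with admissible trace $a$. There is a function $A:[0,\epsilon_1]\times[0,\epsilon_2]\to\R^m$, with $A,A',A''$ continuous, such that
\[
\dot A=\widehat P(t,A(t,\cdot),a(t)),\qquad A(t,0)=a(t),
\]
and, for every $\theta\in(0,1)$,
\begin{equation}\label{EqRep}
f(t,x)=\frac1x\int_0^{\epsilon_2}e^{-w/x}A(t,w)\,dw+O\big(e^{-\theta\omega_a(t)/x}\big).
\end{equation}
If $0<s<\omega_a(t_0)$ and $g\in C([0,s];\R^m)$ satisfies $f(t_0,x)=\sL g(x)+O(e^{-s/x})$, then $g=A(t_0,\cdot)$ on $[0,s]$.
\end{thm}

In particular $f(0,x)=f(0,0)+O(x)$, so general continuous initial data have no solution with admissible trace.

\begin{rmk}\label{RmkCompare}
Theorems \ref{ThmStable} and \ref{ThmChar} correspond to Theorems 2.10 and 2.6 of \cite{Street}. Replacing $t$ by $\epsilon_1-t$ and $(P,G)$ by $(-P,-G)$ preserves our standing assumptions, and turns Theorem \ref{ThmChar} into Theorem 2.4 of \cite{Street}. There are three differences from the statements in the arXiv version of that paper.
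\begin{itemize}
\item Those statements have $\delta\wedge\epsilon_2$ in place of $\epsilon_2$, where $\delta$ is a small constant depending on the data. This restriction turns out to be unnecessary.
\item Theorem 2.6 there has $\int_0^{\epsilon_1-t}\lmin$. This appears to be a misprint for $\int_t^{\epsilon_1}\lmin$, which is what its proof gives.
\item Theorem 2.10 there has $\max_j\int_0^t\lambda_j$ in place of $\int_0^t\lmax$. The two agree if the same $\lambda_j$ is greatest at all times. When eigenvalues cross, the statement with $\max_j\int_0^t\lambda_j$ can fail (Appendix \ref{AppCross}). This does not affect the main theorem.
\end{itemize}
\end{rmk}

\section{Inverse problems and past work}
For $P=y+x^2y^2$, equation \eqref{EqMain} is a form of the Riccati equation for the Weyl function of a Schr\"odinger operator \cite[Section 3.2]{Street}. Theorem \ref{ThmStable} is then a version of Simon's local Borg--Mar\v{c}enko theorem \cite{Simon}, and the function $A$ originates in that paper. Short proofs of Simon's theorem were found by Gesztesy and Simon \cite{GSLocal} and by Bennewitz \cite{Bennewitz}. They rely on the underlying linear equation, which is not available for general $P$.

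We know of no proof of Theorem \ref{ThmUnique} other than the original one. Street's recent paper \cite{Street26} quotes the theorem, and shows that uniqueness can fail, even for linear equations, if the coefficients are only smooth in $x$.

Several of our ingredients have precedents.
\begin{itemize}
\item The idea of comparing a solution with a better one having the same trace is Street's. Lemmas \ref{LemBack} and \ref{LemCompare} are versions of estimates in \cite[Sections 5 and 6]{Street}, where $x$ is real. For the Riccati equation, see also \cite[Section 2]{GSII}.
\item The Phragm\'en--Lindel\"of principle is used to exploit exponential decay along a ray in \cite{Simon,Bennewitz} and in the appendix of \cite{Street}.
\item Sylvester, Winebrenner, and Gylys-Colwell \cite{SWG} treated the Riccati equation of one-dimensional scattering by means of Hardy spaces and a nonlinear Plancherel equality. This is the closest precedent we know for our energy estimate.
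\item Lemma \ref{LemCircle}(a) is a boundary version of the identity for difference quotients in $H^2$ (cf.\ \cite{dBR}). Under the Laplace transform it becomes the usual weighted energy identity for a transport equation. Absorbing errors by a large parameter in an exponential weight is Carleman's method.
\end{itemize}
Our contribution is to apply such an energy estimate directly to \eqref{EqMain}, after making $x$ complex.

\section{Circles through the Origin}\label{SecCircle}
For $\sigma>0$ let $\Delta_\sigma=\{x\in\C\setminus\{0\}:\re(1/x)>\sigma\}$. This is the open disc whose center and radius both equal $1/(2\sigma)$. If $\sigma>\sigma_0$, then $\overline{\Delta_\sigma}\setminus\{0\}\subset\Delta_{\sigma_0}$. We write $\langle\cdot,\cdot\rangle_\sigma$ and $\|\cdot\|_\sigma$ for the inner product and norm of $L^2(\partial\Delta_\sigma)$, with arc length normalized to have mass one.

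\begin{lemma}\label{LemCircle}
Let $\sigma>\sigma_0>0$.
\begin{enumerate}[(a)]
\item If $v$ is bounded and holomorphic on $\Delta_{\sigma_0}$, $h_0\in\C$, and $h=h_0+xv$, then
\[
\re\langle v,h\rangle_\sigma=\sigma\big(\|h\|_\sigma^2-|h_0|^2\big).
\]
\item If $h$ is bounded and holomorphic on $\Delta_{\sigma_0}$, $s>0$, and $h(x)=O(e^{-s/x})$ as $x\downarrow0$, then $\|h\|_\sigma\lesssim e^{-s\sigma}$.
\item If $g\in L^\infty([0,\infty))$, then $\|\sL g\|_\sigma^2=2\sigma\int_0^\infty e^{-2\sigma w}|g(w)|^2\,dw\le\|g\|_\infty^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $\partial\Delta_\sigma$ we have $\re x=\sigma|x|^2$, and so
\[
\re(v\bar h)-\sigma\big(|h|^2-|h_0|^2\big)=\re\big((1-2\sigma x)\,v\,\bar h_0\big).
\]
The function $(1-2\sigma x)v$ is holomorphic and vanishes at the center of $\Delta_\sigma$, so it has mean zero on each smaller concentric circle. By bounded convergence it has mean zero on $\partial\Delta_\sigma$.

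(b) We use the Phragm\'en--Lindel\"of principle in the following form \cite[Section VI.4]{Conway}: a holomorphic function of exponential type in a quadrant, whose modulus has upper limit at most $C$ at every finite boundary point, is bounded by $C$. The function $e^{s\zeta}h(1/\zeta)$ is $O(e^{s\re\zeta})$ on the half-plane $\re\zeta>\sigma_0$, and is bounded on the ray $(\sigma_0,\infty)$. It is therefore bounded on both quadrants into which the ray divides the half-plane. Thus $|h|\lesssim e^{-s\sigma}$ on $\partial\Delta_\sigma\setminus\{0\}$.

(c) With $x=1/(\sigma+i\tau)$, normalized arc length is $\frac\sigma\pi|x|^2\,d\tau$. So this is Plancherel's theorem for $e^{-\sigma w}g(w)$.
\end{proof}

\section{Ordinary Differential Equations}\label{SecODE}
\subsection{Rewriting the Equation}
The term $e^{-\epsilon_2/x}$ in \eqref{EqParts} is negligible for real $x$, but does not tend to $0$ as $x\to0$ along $\partial\Delta_\sigma$. We therefore discard it before making $x$ complex. Two applications of \eqref{EqParts} give
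\[
c_\alpha(t,x,z)\approx b_\alpha(t,0,z)+x\,q_\alpha(t,x,z),\qquad q_\alpha(t,x,z):=b_\alpha'(t,0,z)+\sT b_\alpha''(t,\cdot,z)(x).
\]
Put $q_\alpha(t,0,z)=b'_\alpha(t,0,z)$ and, for $y\in\C^m$,
\[
M(t,y,z)=\int_0^1d_yP(t,0,z+s(y-z),z)\,ds,\qquad Q(t,x,y,z)=\sum_{|\alpha|\le D}q_\alpha(t,x,z)\,y^\alpha .
\]
Then $M$ is $C^1$, it is a polynomial in $y$, and $M(t,a,a)=\sM_a(t)$. Moreover,
\begin{equation}\label{EqNormal}
\frac{P(t,x,y,z)-P(t,0,z,z)}{x}\approx M(t,y,z)\,\frac{y-z}{x}+Q(t,x,y,z).
\end{equation}

The function $q_\alpha$ is bounded and holomorphic in $x$ for $\re(1/x)>0$. We need two more facts about it. First, by \eqref{EqParts},
\begin{equation}\label{EqP}
p_\alpha:=\frac{q_\alpha(t,x,z)-q_\alpha(t,0,z)}{x}=b_\alpha''(t,0,z)+\sT b_\alpha'''-e^{-\epsilon_2/x}b_\alpha''(t,\epsilon_2,z)
\end{equation}
is bounded there as well. Second, \eqref{EqParts} shows that $q_\alpha$ is $\sL$ applied to the function $w\mapsto b_\alpha'(t,w\wedge\epsilon_2,z)$ on $[0,\infty)$. So if \eqref{EqLip} holds, Lemma \ref{LemCircle}(c) gives
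\begin{equation}\label{EqQLip}
\|q_\alpha(t,\cdot,z_1)-q_\alpha(t,\cdot,z_2)\|_\sigma\lesssim|z_1-z_2| .
\end{equation}

\subsection{A Backward Estimate}
\begin{lemma}\label{LemBack}
Let $\sM$ be positively diagonalizable and $\theta\in(0,1)$. There are $\eta>0$ and $K\ge1$ with the following property. Suppose $\sigma:=\re(1/x)\ge K$, $\rho\ge0$, and $u:[t_0,\epsilon_1]\to\C^m$ is Lipschitz, with
\[
\Big|\dot u-\frac1x\sM u\Big|\le\eta\sigma|u|+\rho\quad\text{almost everywhere.}
\]
Then, for $t\in[t_0,\epsilon_1]$,
\[
|u(t)|\le K\Big(e^{-\theta\sigma\int_t^{\epsilon_1}\lmin}\,|u(\epsilon_1)|+\frac\rho\sigma\Big).
\]
\end{lemma}
\begin{proof}
The function $\phi=|Ru|$ is Lipschitz. Since $R\sM R^{-1}$ is real and diagonal, almost everywhere
\[
\dot\phi\ge\sigma\lmin\,\phi-C(1+\eta\sigma)\phi-C\rho,
\]
where $C$ depends only on $R$. (At a zero of $\phi$ the derivative vanishes if it exists.) For $\eta$ small and $K$ large, this gives $\dot\phi\ge\theta\sigma\lmin\phi-C\rho$. Integrate from $t$ to $\epsilon_1$, use $\min_t\lmin(t)>0$, and enlarge $K$.
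\end{proof}

\begin{lemma}\label{LemCompare}
Let $f,\tilde f$ be approximate solutions with the same admissible trace $a$. Then $f-\tilde f=O(e^{-\theta\omega_a(t)/x})$ as $x\downarrow0$, for every $\theta\in(0,1)$.
\end{lemma}
\begin{proof}
The difference $u=f-\tilde f$ satisfies
\[
\dot u\approx\frac1x\Big(\int_0^1d_yP(t,x,\tilde f+su,a)\,ds\Big)u .
\]
The matrix in parentheses tends to $\sM_a(t)$ as $x\downarrow0$, uniformly in $t$. So for small $x$, Lemma \ref{LemBack} applies with $\rho=O(e^{-\theta\epsilon_2/x})$.
\end{proof}

\section{Existence}
We now construct the holomorphic solutions. The same continuation argument then proves Theorem \ref{ThmExist}.

\begin{prop}\label{PropHol}
Let $a$ be admissible. There are $\sigma_0>0$ and a bounded continuous function $v:[0,\epsilon_1]\times\Delta_{\sigma_0}\to\C^m$, holomorphic in $x$, such that $F=a+xv$ satisfies
\begin{equation}\label{EqHol}
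\dot F=M(t,F,a)\,v+Q(t,x,F,a).
\end{equation}
For small real $x\ge0$, $F$ is an approximate solution with trace $a$.
\end{prop}
\begin{proof}
Setting $x=0$ in \eqref{EqHol} suggests that $v$ should be close to
\[
\beta(t):=\sM_a(t)^{-1}\big(\dot a-Q(t,0,a,a)\big),
\]
which is $C^1$ by our hypotheses. With $v=\beta+u$ and $F=a+x(\beta+u)$, equation \eqref{EqHol} is equivalent to
\begin{equation}\label{EqU}
\dot u=\frac1x\sM_au+N(t,x,u),
\end{equation}
where
\[
N(t,x,u)=\frac{M(t,F,a)-M(t,a,a)}{x}\,(\beta+u)+\frac{Q(t,0,F,a)-Q(t,0,a,a)}{x}+\sum_\alpha p_\alpha(t,x,a)F^\alpha-\dot\beta .
\]
Both numerators are polynomials in $(x,u)$ that vanish at $x=0$. Hence $N$ is a polynomial in $x$, $u$, and the $p_\alpha$, with coefficients continuous in $t$. By \eqref{EqP}, there is $\rho$ such that $|N|\le\rho$ for $x\in\Delta_1$ and $|u|\le1$.

Take $K$ from Lemma \ref{LemBack} with $\theta=\frac12$, and let $\sigma_0=\max\{K,2K\rho\}$. For $x\in\Delta_{\sigma_0}$, solve \eqref{EqU} backward from $u(\epsilon_1)=0$. As long as $|u|\le1$, the lemma gives $|u|\le K\rho/\sigma_0\le\frac12$. So the solution exists on all of $[0,\epsilon_1]$, and $|u|\le\frac12$.

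The right side of \eqref{EqU} is continuous, and holomorphic in $(x,u)$. By the standard theorem on dependence on parameters \cite[Chapter 1]{CL}, $u$ is continuous, and holomorphic in $x$. It is real for real $x$, and the last assertion follows from \eqref{EqNormal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExist}]
Reverse time as in Remark \ref{RmkCompare}, so that $\sM_a$ is positively diagonalizable and $f(\epsilon_1,x)=f_0(x)$ is prescribed. Given the trace, \eqref{EqMain} is for each $x>0$ an ODE with locally Lipschitz right side, so there is at most one solution.

Take $\eta,K$ from Lemma \ref{LemBack} with $\theta=\frac12$. Choose $\kappa>0$ such that $a(t)+u\in V$ and $\|M(t,a+u,a)-\sM_a(t)\|\le\eta$ for all $t$ and all real $|u|\le\kappa$. By \eqref{EqNormal}, in this region the ODE for $u=f-a$ reads $\dot u=\frac1xM(t,a+u,a)u+O(1)$. Solve it backward from $u(\epsilon_1)=f_0(x)-f_0(0)$. For small $x$, and as long as $|u|\le\kappa$, the lemma gives
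\[
|u(t)|\lesssim|f_0(x)-f_0(0)|+x .
\]
Thus for small $x$ the solution exists on $[0,\epsilon_1]$, and it tends uniformly to $0$ as $x\downarrow0$. It is continuous for $x>0$ by continuous dependence on data and parameters.
\end{proof}

\section{Uniqueness}\label{SecUnique}
\subsection{An Energy Estimate}
\begin{prop}\label{PropEnergy}
Let $\sM$ be positively diagonalizable and $s>0$. Let $h(t,x)=h_0(t)+xv(t,x)$ on $[0,\epsilon_1]\times\Delta_{\sigma_0}$, where $h_0$, $v$, and $\dot h$ are bounded, continuous, and $\C^m$-valued, and $v$ is holomorphic in $x$. Suppose that $h(0,x)=O(e^{-s/x})$ as $x\downarrow0$, and that
\begin{equation}\label{EqIneq}
\|\dot h-\sM v\|_\sigma\lesssim\|h\|_\sigma+|h_0|\qquad\text{for all $t$ and all $\sigma>\sigma_0$.}
\end{equation}
Then $h_0(t)=0$ whenever $\Gamma(t):=\int_0^t\lmax<s$.
\end{prop}
\begin{proof}
Multiplying $h,h_0,v$ by $R(t)$ and replacing $\sM$ by $R\sM R^{-1}$ preserves the hypotheses, so we may assume that $\sM$ is diagonal. Let $E(t)=\|h(t,\cdot)\|_\sigma^2$. By \eqref{EqIneq} and Lemma \ref{LemCircle}(a), applied to each component,
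\[
\dot E=2\re\langle\dot h,h\rangle_\sigma\le2\sigma\sum_{j=1}^m\lambda_j\big(\|h_j\|_\sigma^2-|h_{0,j}|^2\big)+C\big(E+|h_0|^2\big),
\]
with $C$ independent of $t$ and $\sigma$. Hence, for all large $\sigma$,
\[
\dot E\le(2\sigma\lmax+C)E-|h_0|^2 .
\]
Multiply by $e^{-2\sigma\Gamma(t)-Ct}$ and integrate. Since $E(\epsilon_1)\ge0$, Lemma \ref{LemCircle}(b) gives
\[
\int_0^{\epsilon_1}e^{-2\sigma\Gamma(t)-Ct}\,|h_0(t)|^2\,dt\le E(0)\lesssim e^{-2s\sigma}.
\]
Thus $\int_0^{\epsilon_1}e^{2\sigma(s-\Gamma)}|h_0|^2\,dt$ stays bounded as $\sigma\to\infty$, which forces $h_0=0$ where $\Gamma<s$.
\end{proof}

\subsection{Completion of the Proofs}
\begin{proof}[Proof of Theorem \ref{ThmStable}]
For $k=1,2$, let $F_k=a_k+xv_k$ be given by Proposition \ref{PropHol}, with a common $\sigma_0$. Put $h=F_1-F_2$, $h_0=a_1-a_2$, and $v=v_1-v_2$. Fix $0<s<r\wedge\omega_{a_1}(0)\wedge\omega_{a_2}(0)$. Lemma \ref{LemCompare} gives $F_k(0,x)-f_k(0,x)=O(e^{-s/x})$, so $h(0,x)=O(e^{-s/x})$.

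By \eqref{EqHol}, $\dot h$ is bounded and continuous, and
\begin{align*}
\dot h-\sM_{a_1}v={}&\big[M(t,F_1,a_1)-M(t,a_1,a_1)\big]v+\big[M(t,F_1,a_1)-M(t,F_2,a_2)\big]v_2\\
&+\sum_\alpha q_\alpha(t,x,a_1)\big[F_1^\alpha-F_2^\alpha\big]+\sum_\alpha\big[q_\alpha(t,x,a_1)-q_\alpha(t,x,a_2)\big]F_2^\alpha .
\end{align*}
Here $F_k$, $v_k$, and $q_\alpha$ are bounded, and $M$ is Lipschitz on compact sets. Since $F_1-a_1=O(|x|)$, the first term is $O(|xv|)=O(|h-h_0|)$. The second is $O(|h|+|h_0|)$, and the third is $O(|h|)$. The fourth has norm $O(|h_0|)$ by \eqref{EqQLip}.

So \eqref{EqIneq} holds, and Proposition \ref{PropEnergy} gives $a_1(t)=a_2(t)$ whenever $\int_0^t\lmax<s$. Let $s$ increase to $r\wedge\omega_{a_1}(0)\wedge\omega_{a_2}(0)$, and use continuity at the endpoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUnique}]
The traces agree at $t=0$. Let $[0,t_0]$ be the largest initial interval on which they agree. For each $x>0$, the functions $f_1(\cdot,x)$ and $f_2(\cdot,x)$ solve the same locally Lipschitz ODE on $[0,t_0]$ with the same initial value, so they agree there. If $t_0<\epsilon_1$, then Theorem \ref{ThmStable}, applied on $[t_0,\epsilon_1]$, shows that the traces agree beyond $t_0$, a contradiction. Hence $t_0=\epsilon_1$ and $f_1=f_2$.
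\end{proof}

\appendix
\section{The Laplace Representation}\label{AppLaplace}
To prove Theorem \ref{ThmChar}, we solve \eqref{EqU} once more, this time in the form $u=\sT B$. The following standard facts are also used in \cite{Street}; part (c) is contained in \cite[Theorem A.2.2]{Simon}.

\begin{lemma}\label{LemLaplace}
The following hold for functions on $[0,\epsilon_2]$.
\begin{enumerate}[(a)]
\item $x\approx\sT1$, and $\sT g_1\,\sT g_2\approx\sT(g_1*g_2)$ uniformly for $g_1,g_2$ in bounded subsets of $C([0,\epsilon_2])$.
\item If $g_1,\dots,g_n\in C^1$, then $\sT\partial_w^n(g_1*\dots*g_n)\approx\prod_i\sL g_i-\prod_ig_i(0)$.
\item If $g\in L^\infty$, $0<s\le\epsilon_2$, and $\sT g=O(e^{-s/x})$ as $x\downarrow0$, then $g=0$ almost everywhere on $[0,s]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\sT1=x-xe^{-\epsilon_2/x}$. By Fubini's theorem, $\sT g_1\sT g_2-\sT(g_1*g_2)$ is the integral of $e^{-(w_1+w_2)/x}g_1(w_1)g_2(w_2)$ over $w_1+w_2>\epsilon_2$.

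(b) Adjoin a convolution unit $\mathbf e$, with $\sT\mathbf e=1$. Then $g_i=1*(g_i(0)\mathbf e+g_i')$. The convolution of the $n$ elements $g_i(0)\mathbf e+g_i'$ has the form $\prod_ig_i(0)\,\mathbf e+k$ with $k$ continuous. Since $1^{*n}=w^{n-1}/(n-1)!$, we get $\partial_w^n(g_1*\dots*g_n)=k$. Now apply $\sT$, using (a) and \eqref{EqParts}.

(c) We have $\sT g=\sL g_1$, where $g_1(w)=\int_0^{w\wedge\epsilon_2}g$ for $w\ge0$. By Lemma \ref{LemCircle}(b) and (c), $\int_0^\infty e^{2\sigma(s-w)}|g_1|^2\,dw$ stays bounded as $\sigma\to\infty$. So $g_1=0$ on $[0,s]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmChar}]
Let $\beta$ and $N$ be as in the proof of Proposition \ref{PropHol}. In the polynomial $N$, substitute $u=\sT B$, $x\approx\sT1$, and $p_\alpha\approx b_\alpha''(t,0,a)+\sT b_\alpha'''$. For continuous $B(t,w)$, Lemma \ref{LemLaplace}(a) gives
\begin{equation}\label{EqN}
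N(t,x,\sT B)\approx n(t)+\sT\sN(B).
\end{equation}
Here $n$ is continuous and independent of $B$. Each component of $\sN(B)$ is a finite linear combination, with coefficients continuous in $t$, of convolution products. The factors in these products are $1$, components of $b_\alpha'''(t,\cdot,a(t))$, and components of $B(t,\cdot)$.

\emph{Step 1: solving $\dot B=\sM_aB'+\sN(B)$, $\sM_aB(t,0)=-n(t)$, in integrated form.} Put
\[
Y=RB,\qquad Y^0=-R\sM_a^{-1}n,\qquad \sK(Y)=\dot RR^{-1}Y+R\,\sN(R^{-1}Y).
\]
Extend $\lambda_j$, $Y^0$, and the given functions occurring in $\sK$ to $t\ge\epsilon_1$ by their values at $t=\epsilon_1$. Let $\ell_j(t)=\int_0^t\lambda_j$, and consider
\begin{equation}\label{EqY}
Y_j(t,w)=Y_j^0\big(\ell_j^{-1}(\xi)\big)-\int_0^w\frac{\sK_j(Y)}{\lambda_j}\big(\ell_j^{-1}(\xi-s),s\big)\,ds,\qquad\xi=\ell_j(t)+w .
\end{equation}
On bounded continuous functions on $[0,\infty)\times[0,\epsilon_2]$, use Bielecki's weighted norm $[Y]_\mu=\max_j\sup e^{-\mu w}|Y_j|$, where $\mu>0$. It satisfies $[g_1*g_2]_\mu\le\epsilon_2[g_1]_\mu[g_2]_\mu$. So on the ball $[Y]_\mu\le1+\sup|Y^0|$, the map $\sK$ is bounded and Lipschitz, with constants independent of $\mu$. The integral in \eqref{EqY} gains a factor $1/\mu$. For large $\mu$, the right side of \eqref{EqY} is therefore a contraction of this ball. Let $Y$ be its fixed point, and let $B=R^{-1}Y$ for $t\le\epsilon_1$.

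By \eqref{EqY}, $\frac{d}{dt}Y_j(t,\xi-\ell_j(t))=\sK_j(Y)(t,\xi-\ell_j(t))$ for fixed $\xi$. For a scalar $k\in C^1$, substitute $s=\xi-\ell_j(t)$ in $\int_0^wk(s)Y_j(t,s)\,ds$ and differentiate by Leibniz's rule. In terms of $B$, the result is
\begin{equation}\label{EqWeak}
\frac{d}{dt}\int_0^wkB\,ds=\sM_a\Big(\big[kB\big]_{s=0}^{s=w}-\int_0^wk'B\,ds\Big)+\int_0^wk\,\sN(B)\,ds .
\end{equation}

\emph{Step 2: the representation.} Take $k(s)=e^{-s/x}$ and $w=\epsilon_2$ in \eqref{EqWeak}. Since $\sM_aB(t,0)=-n(t)$, \eqref{EqN} shows that $u=\sT B$ satisfies \eqref{EqU} up to $\approx$. Thus $a+x(\beta+\sT B)$ is an approximate solution with trace $a$. Define
\[
A(t,w)=a(t)+\beta(t)w+\int_0^w(w-s)B(t,s)\,ds .
\]
Then $A,A',A''$ are continuous. So are $\dot A$ and $\dot A'$, by \eqref{EqWeak} with $k=w-s$ and $k=1$. By \eqref{EqParts},
\[
\sL A=a+x(\beta+\sT B)-e^{-\epsilon_2/x}\big(A(t,\epsilon_2)+xA'(t,\epsilon_2)\big).
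\]
The last term and its $t$-derivative are $\approx0$, so $\sL A$ is also an approximate solution with trace $a$. Lemma \ref{LemCompare} gives \eqref{EqRep} for small $x$, and for the remaining $x$ it holds by boundedness.

\emph{Step 3: the equation for $A$.} By Lemma \ref{LemLaplace}(b),
\[
\sL\dot A\approx\frac{P(t,x,\sL A,a)-P(t,0,a,a)}{x}\approx\sL\widehat P(t,A(t,\cdot),a).
\]
So $\dot A=\widehat P(t,A(t,\cdot),a)$ by Lemma \ref{LemLaplace}(c) and continuity. For the final assertion, use \eqref{EqRep} with $\theta=s/\omega_a(t_0)$, and apply Lemma \ref{LemLaplace}(c) to $A(t_0,\cdot)-g$.
\end{proof}

\section{Crossing Eigenvalues}\label{AppCross}
We show that $\int_0^t\lmax$ cannot be replaced by $\max_j\int_0^t\lambda_j$ in Theorem \ref{ThmStable}, even for small $r$. Take $m=2$, $U=\R^2$, $\epsilon_0=\epsilon_1=\epsilon_2=1$, and $0<\tau<\frac14$. Let
\[
\lambda_1(t)=2+\tau-t,\qquad\lambda_2(t)=2-\tau+t,\qquad b_{(1,0)}=(\lambda_1,w),\qquad b_{(0,1)}=(0,\lambda_2),
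\]
with all other $b_\alpha$ zero. Then $P\approx(\lambda_1y_1,\ \lambda_2y_2+xy_1)$. Let $\phi(w)=e^{-1/w}$ for $w>0$ and $\phi(w)=0$ otherwise. For $w\ge0$ put
\[
A_1(t,w)=\phi\Big(w-4\tau+\int_0^t\lambda_1\Big),\qquad
A_2(t,w)=\int_0^t\phi\Big(w-4\tau+\int_0^s\lambda_1+\int_s^t\lambda_2\Big)\,ds .
\]
Then $\dot A_1=\lambda_1A_1'$ and $\dot A_2=\lambda_2A_2'+A_1$. Hence $f=\sL A$ and $0$ are approximate solutions with admissible traces, and $f(0,x)=O(e^{-r/x})$ with $r=4\tau$.

At $t=2\tau$ we have $\int_0^t\lambda_1=\int_0^t\lambda_2=r$. Yet $f(2\tau,0)\ne0$, because the nonnegative integrand defining $A_2(2\tau,0)$ equals $\phi(\tau^2)>0$ at $s=\tau$. The bounds that determine the constant $\delta$ of \cite[Theorem 2.10]{Street} hold uniformly in $\tau$, so $r<\delta$ once $\tau$ is small.

\begin{thebibliography}{SWG96}

\bibitem[Ben01]{Bennewitz} C. Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. \textbf{218} (2001), 131--132.

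\bibitem[CL55]{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem[Con78]{Conway} J. B. Conway, \emph{Functions of One Complex Variable}, 2nd ed., Springer, 1978.

\bibitem[dBR66]{dBR} L. de Branges and J. Rovnyak, \emph{Square Summable Power Series}, Holt, Rinehart and Winston, 1966.

\bibitem[GS00a]{GSII} F. Gesztesy and B. Simon, \emph{A new approach to inverse spectral theory, II. General real potentials and the connection to the spectral measure}, Ann. of Math. (2) \textbf{152} (2000), 593--643.

\bibitem[GS00b]{GSLocal} F. Gesztesy and B. Simon, \emph{On local Borg--Marchenko uniqueness results}, Comm. Math. Phys. \textbf{211} (2000), 273--287.

\bibitem[Sim99]{Simon} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. (2) \textbf{150} (1999), 1029--1057.

\bibitem[Str17]{Street} B. Street, \emph{Differential equations with a difference quotient}, Electron. J. Differential Equations \textbf{2017}, No. 227, 1--42. Numbering follows arXiv:1509.06631.

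\bibitem[Str26]{Street26} B. Street, \emph{Non-uniqueness for a differential equation with a difference quotient}, arXiv:2605.04810 (2026).

\bibitem[SWG96]{SWG} J. Sylvester, D. Winebrenner, and F. Gylys-Colwell, \emph{Layer stripping for the Helmholtz equation}, SIAM J. Appl. Math. \textbf{56} (1996), 736--754.

\end{thebibliography}
\end{document}
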